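# Faithful Invariants in Polarimetric Interferometry: Construction and Minimum Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closure invariants are meant to retain everything in interferometric data that element-based gains cannot alter. The known complete and independent polarimetric set does this only locally. We show that it assigns the same values to four inequivalent generic data sets (two if an auto-correlation is used), and to continuous families of special ones. We then treat the global problem, with three results. (1) For any number of channels per element, we construct an independent set that determines generic data uniquely up to gains. (2) We construct a *faithful* set, which is continuous for all invertible correlations and separates every pair of data sets that any continuous invariant can separate. (3) For two polarizations, we prove that its size is asymptotically the least possible. An array of $N$ elements has about $4N^2$ independent invariants, but the smallest faithful set has $7N^2-O(N^{8/5})$ members. The excess is topological in origin.

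---

An interferometer measures the coherence of radiation through receivers and propagation paths whose gains are imperfectly known [1]. Combinations of the measurements from which the gains cancel are called closure invariants. They have been used to establish polarized structure near the M87 black hole [2], and images are now fitted to them directly [3,4]. Such fitting presumes that a model with the right invariants agrees with the data up to calibration. This paper determines how to guarantee that, and how many invariants the guarantee requires.

Broderick and Pesce introduced polarimetric invariants in the form of closure traces [5]. Samuel, Nityananda and Thyagarajan [6], building on their co-polar theory [7], used gauge theory and the Lorentz group to obtain $4N^2-12N+1$ independent invariants from the cross-correlations of $N\ge4$ elements. Kumar, Nityananda and Samuel extended the construction to arrays with missing baselines [8]. These sets are local coordinates on the space of data modulo gains. Here we construct invariants that describe the whole of this space, and we find the least number that can do so, to leading order.

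*Notation.*—Each element has $n\ge2$ channels, with $n=2$ in ordinary polarimetry. Matrices are written in uppercase boldface, and $\widehat{\mathbf P}=(\mathbf P^\dagger)^{-1}$. A Hermitian $2\times2$ matrix $t\mathbf I+\mathbf x\cdot\boldsymbol\sigma$ is identified with the 4-vector $\boldsymbol y=(t,\mathbf x)$.

*Polarimetric Interferometry.*—Gains $\mathbf G_a\in\mathrm{GL}(n,\mathbb C)$ act on the correlation matrices by

$$\mathbf C_{ab}\mapsto \mathbf G_a\mathbf C_{ab}\mathbf G_b^\dagger ,\qquad \mathbf C_{ba}=\mathbf C_{ab}^\dagger. \tag{1}$$

As in [5,6,8], the measured matrices are assumed invertible. We allow $n_{\rm A}=0$ or $1$ positive definite auto-correlations, at element $0$. Let $\mathcal M$ be the space of all such data. The *orbit* of a data set consists of its images under Eq. (1).

If the closures of two orbits meet in $\mathcal M$, every continuous invariant takes the same value on both. We call a finite set of real invariants *faithful* if they are continuous on $\mathcal M$ and separate all other pairs of orbits. No continuous set can do more.

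*Gauge Theory on a Graph.*—We first recall the reduction of [6,8]. The measured baselines form a graph on the $N$ elements. We assume it is connected and has an odd loop, counting an auto-correlation as such a loop.

Use the gains to set $\mathbf C_{ab}=\mathbf I$ on a spanning tree. One matrix $\mathbf G$ remains free. It acts as $\mathbf G$ on elements at even distance from $0$ along the tree, and as $\widehat{\mathbf G}$ on the others. Each of the $L$ links outside the tree then gives an *advariant*, a matrix transforming as $\mathbf A\mapsto\mathbf G\mathbf A\mathbf G^\dagger$. For an even–even link take $\mathbf C_{ab}$, and for an odd–odd link take $\widehat{\mathbf C}_{ab}$. For an even–odd link, multiply $\mathbf C_{ab}$ on the right by a fixed advariant of the first two kinds, or by the auto-correlation. The resulting $\mathbf A_1,\dots,\mathbf A_L$ range freely over invertible matrices.

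Write $\mathbf A_l=\mathbf H_{2l-1}+i\mathbf H_{2l}$ with Hermitian $\mathbf H_m$, and append the auto-correlation if there is one. This gives $M=2L+n_{\rm A}$ Hermitian matrices, and we assume $M\ge3$. With all baselines present, $M=(N-1)(N-2)+n_{\rm A}$. Two data sets lie on one orbit exactly when their tuples are related by

$$\mathbf H_m\mapsto\mathbf G\mathbf H_m\mathbf G^\dagger,\qquad m=1,\dots,M. \tag{2}$$

For $n=2$, this is a positive scaling combined with a proper orthochronous Lorentz transformation of the 4-vectors $\boldsymbol y_m$.

An orbit is closed whenever some real combination $\mathbf P$ of the $\mathbf H_m$ is positive definite. Indeed, if the transforms by $\mathbf G_j$ converge in $\mathcal M$, then $\mathbf G_j\mathbf P\mathbf G_j^\dagger$ is bounded, so a subsequence of the $\mathbf G_j$ converges. Its limit is invertible because the limit of $\mathbf G_j\mathbf A_1\mathbf G_j^\dagger$ is. This covers all data with an auto-correlation, all unpolarized or sufficiently weakly polarized data, and generic data with $M\ge n^2$. For two such data sets, a faithful set agrees if and only if they differ by gains.

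*Complete and independent set.*—We begin with generic data. We construct

$$N_{\mathcal I}=n^2(M-2)+1 \tag{3}$$

independent invariants that determine the orbit uniquely. For $n=2$ this number is $4M-7$, as in [6,8]. The starting point is the classical normal form of a pair of Hermitian matrices [9].

Generically, $\mathbf H_1^{-1}\mathbf H_2$ exists and has distinct eigenvalues $\lambda_j$, with eigenvectors $\mathbf w_j$. The eigenvalues are real or occur in conjugate pairs, since $\det(\mathbf H_2-\lambda\mathbf H_1)$ is a real polynomial. List the real ones first, in increasing order. Then list those in the upper half plane by increasing real part, each followed by its conjugate. Call $j$ *leading* if $\operatorname{Im}\lambda_j\ge0$, and define $j'$ by $\lambda_{j'}=\lambda_j^*$. We have

$$\mathbf w_j^\dagger\mathbf H_2\mathbf w_k=\lambda_k\,\mathbf w_j^\dagger\mathbf H_1\mathbf w_k=\lambda_j^*\,\mathbf w_j^\dagger\mathbf H_1\mathbf w_k ,$$

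so these entries vanish unless $k=j'$. Since $\mathbf H_1$ is invertible, we can normalize $\mathbf w_j^\dagger\mathbf H_1\mathbf w_{j'}$ to $\pm1$ for real $\lambda_j$, and to $1$ otherwise. The remaining freedom is $\mathbf w_j\mapsto c_j\mathbf w_j$ with $c_j^*c_{j'}=1$.

We remove it using $h_{jk}=\mathbf w_j^\dagger\mathbf H_3\mathbf w_k$, which is generically nonzero. Require $h_{jj}=\pm1$ for each leading $j$ with nonreal $\lambda_j$, which fixes the moduli of the $c_j$. Require $h_{1j}>0$ for each leading $j>1$, which fixes their relative phases. These $n-1$ real conditions leave only a common phase. The matrices with entries $\mathbf w_j^\dagger\mathbf H_m\mathbf w_k$ are therefore invariant, and they form a point of the original orbit.

Their free real parameters are $n$ from the eigenvalues, $n^2-n+1$ from $\mathbf H_3$, and $n^2$ from each further matrix. The total is Eq. (3). The parameters can be varied freely over an open set, so they are independent.

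There is also a finite label, made up of the number of real eigenvalues and the signs. Number its values by integers $\ell$, and replace one parameter $\mathcal I$ by $\pi\ell+\arctan\mathcal I$. We obtain $N_{\mathcal I}$ independent invariants, analytic on an open set of full measure, that separate all orbits in that set.

*Faithful set.*—The preceding invariants are discontinuous, and they are undefined for unpolarized data. To cover all of $\mathcal M$, we choose a gauge that treats the $\mathbf H_m$ symmetrically.

Scale the tuple so that $|\det\mathbf A_1|=1$. Then minimize $\sum_m\operatorname{tr}\mathbf H_m^2$ over the closure of its $\mathrm{SL}(n,\mathbb C)$ orbit. We call a minimizer *balanced*. The real Kempf–Ness theorem [10] states that the minimizers form a single $\mathrm{SU}(n)$ orbit, and that this orbit depends continuously on the original tuple. Determinants are constant on the closure, so a balanced tuple represents a point of $\mathcal M$. Hence two data sets with the same balanced tuples have orbit closures that meet.

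It follows that continuous invariants separating the *unitary* orbits become a faithful set when evaluated on the balanced tuple.

For $n=2$, the balancing condition is $\sum_m t_m\mathbf x_m=0$. This selects the Lorentz frame in which the tensor $\sum_m y_m^\mu y_m^\nu$ has no time–space components, so generically it requires one $4\times4$ eigenvector computation. The $t_m$ are then invariants, and only a common rotation of the $\mathbf x_m$ is undetermined. Form the polynomial curve $\mathbf x(s)=\sum_m\mathbf x_ms^{m-1}$ and the three polynomials

$$p_1=\mathbf x\cdot\mathbf x,\qquad p_2=\mathbf x'\cdot\mathbf x',\qquad p_3=(\mathbf x\times\mathbf x')\cdot\mathbf x''. \tag{4}$$

They have $2M-1$, $2M-3$ and $3M-8$ coefficients, respectively. Appendix A shows that they determine the $\mathbf x_m$ up to a proper rotation, without exception.

The procedure is thus: 1) form the 4-vectors from the advariants; 2) scale and balance them; 3) record the $t_m$ and the coefficients in Eq. (4). This gives an explicit faithful set of $8M-12$ invariants.

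Appendix A also compresses this set to $7M-6$ invariants, using a matrix that is chosen at random once and then works for all data. For general $n$, the same argument gives a faithful set of size $M+2(n^2-1)(M-1)$.

*Counting Invariants.*—Let $N_{\mathcal F}$ be the least size of a faithful set for $n=2$, with arbitrary continuous functions allowed. Our main result is that the compressed set is optimal to leading order:

$$N_{\mathcal F}=7M-O(M^{4/5}),\qquad\text{so that}\qquad \frac{N_{\mathcal F}}{N_{\mathcal I}}\to\frac74\quad(M\to\infty). \tag{5}$$

With all baselines present, $N_{\mathcal F}=7N^2-O(N^{8/5})$. At finite size, let $Q$ be the least power of two with $Q\ge M-2$. Then

$$M-1+3Q\le N_{\mathcal F}\le7M-6, \tag{6}$$

$$N_{\mathcal F}>N_{\mathcal I}\qquad(M\ge5). \tag{7}$$

In particular, no fully connected array with $N\ge4$ has a set that is both independent and faithful. For fully connected arrays without auto-correlations, the bounds give:

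| $N$ | 4 | 5 | 6 | 8 | 10 | 13 |
|---|---|---|---|---|---|---|
| $N_{\mathcal I}$ | 17 | 41 | 73 | 161 | 281 | 521 |
| $N_{\mathcal F}$ at least | 18 | 59 | 115 | 233 | 455 | 899 |
| $N_{\mathcal F}$ at most | 36 | 78 | 134 | 288 | 498 | 918 |

The lower bounds are of Borsuk–Ulam type. Displace a data set in two opposite directions transverse to its orbit. The difference of the invariants at the two displaced points is odd in the displacement, and for a faithful set it never vanishes. Appendix B turns this into a symmetric map without zeros on a product of three spheres. Appendices C and D show that such a map needs many components. The argument uses only an arbitrarily small neighborhood of one unpolarized data set, so the bounds persist for weakly polarized data.

*Comparison with earlier work.*—The invariants of [6], also used in [8], are ratios of the Minkowski products $\boldsymbol y_k\cdot\boldsymbol y_m$ with $k\le4$. Suppose that $\boldsymbol y_1,\dots,\boldsymbol y_4$ form a basis, and that a second tuple has the same ratios. The two sets of products differ by a common factor. This factor is positive, since both $4\times4$ Gram matrices have signature $(1,3)$. The tuples are therefore related by a positive scaling and a unique element of the *full* Lorentz group.

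That group has four components, and gains supply only one. All four preserve $\det\mathbf A_l$, so they all give valid cross-correlations. Thus exactly four orbits share each generic value of these invariants when $n_{\rm A}=0$. For $n_{\rm A}=1$, positivity of the auto-correlation leaves two.

For example, in a fully connected array with $n_{\rm A}=0$, reversing the sign of every $\mathbf C_{ab}$ preserves all the ratios and all the closure traces of [5]. Yet for an unpolarized source it shifts every closure phase by $\pi$.

More is lost when the chosen basis degenerates. If $\boldsymbol y_1,\dots,\boldsymbol y_4$ lie along the time axis, the ratios do not depend on the spatial parts of the other 4-vectors at all. By Eq. (7), no other choice of $N_{\mathcal I}$ continuous functions can remove every such failure.

Our construction borrows from work on point clouds. Derksen used polynomials and Wronskians to shorten lists of orthogonal invariants [11]. The random compression is Whitney's projection argument, applied to invariants by Dym and Gortler [12]. Those authors ask how many separating invariants are necessary, and expect nearly twice the dimension. Our proof confirms this for $K$ vectors in $\mathbb R^3$ under proper rotations. Adjoining $K$ scalars to a separating set gives a map $F$ of the kind used in Appendix B, so $6K-O(K^{4/5})$ continuous invariants are necessary.

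Topological bounds on the number of measurements are known in quantum tomography [13]. Appendix D adapts the Euler class method that Davis and Astey used for nonimmersion and nonembedding theorems [14]. To our knowledge, Eqs. (5)–(7) are new.

*Discussion.*—For co-polar data ($n=1$), the $M$ numbers $H_m/|A_1|$ are already faithful, and they exceed the independent count by just one. The factor $7/4$ arises from the non-Abelian rotations of the Poincaré sphere. Asymptotically, each 4-vector costs one invariant for its intensity component and six for its three polarized components.

In imaging, a misfit built from a faithful set vanishes only for models that no continuous closure quantity can distinguish from the data. We have not analyzed the noise properties of these invariants. Bipartite arrays without auto-correlations lie outside our assumptions. The exact value of $N_{\mathcal F}$, and a matching lower bound for $n>2$, remain open.

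## Appendix A: Separating unitary orbits

*The curve.* The polynomials in Eq. (4) determine

$$\mathbf x\cdot\mathbf x'=\tfrac12p_1',\qquad \mathbf x\cdot\mathbf x''=\tfrac12p_1''-p_2,\qquad \mathbf x'\cdot\mathbf x''=\tfrac12p_2',$$

and also $\Delta=|\mathbf x\times\mathbf x'|^2=p_1p_2-\tfrac14(p_1')^2$. Let two curves have the same $p_1,p_2,p_3$.

If $\Delta\not\equiv0$, choose an interval on which $\Delta>0$. There the Gram matrix of the basis $\mathbf x,\mathbf x',\mathbf x\times\mathbf x'$ is known, as are the products of $\mathbf x''$ with this basis. Both curves therefore solve

$$\mathbf x''=\alpha(s)\,\mathbf x+\beta(s)\,\mathbf x'+\gamma(s)\,\mathbf x\times\mathbf x'$$

with the same smooth coefficients. This equation is invariant under proper rotations, and one such rotation matches the initial values $(\mathbf x,\mathbf x')$ of the two curves. By uniqueness of solutions, it matches the curves on the interval, and hence matches their coefficients.

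If $\Delta\equiv0$, each curve is a scalar polynomial times a fixed unit vector. The polynomial is determined up to sign by $p_1$, so the curves again differ by a proper rotation.

*Compression.* For any $n$, write $\mathbf H_m=t_m\mathbf I+\mathbf X_m$ with $\mathbf X_m$ traceless. Let $X$ be the tuple of the $\mathbf X_m$, with $\|X\|^2=\sum_m\operatorname{tr}\mathbf X_m^2$. Take homogeneous invariant polynomials that separate the unitary orbits of $X$, and include $\|X\|^2$ among them. For $n=2$, use Eq. (4). In general, the real and imaginary parts of traces of products of at most $2^n-1$ of the $\mathbf X_m$ suffice, since they generate the polynomial invariants of this compact group action [15].

Divide each polynomial of degree $j$ by $\|X\|^{j-1}$, with value zero at $X=0$. The resulting list $P(X)$ is continuous, semialgebraic and homogeneous of degree one, and it still separates orbits.

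Generic orbits have dimension $n^2-1$, so the image of $P$ has dimension at most $\delta=(n^2-1)(M-1)$. The differences $P(X)-P(X')$ form a semialgebraic cone of dimension at most $2\delta$. Their directions thus have dimension at most $2\delta-1$. Among real matrices $\mathbf B$ with $2\delta$ rows, those annihilating a given direction have codimension $2\delta$. The matrices annihilating some nonzero difference therefore form a set of measure zero.

For every other $\mathbf B$, the $t_m$ together with $\mathbf BP(X)$ separate all unitary orbits. This gives $M+2\delta$ invariants, which is $7M-6$ for $n=2$.

## Appendix B: A map without zeros

From here on $n=2$, $K=M-1$ and $k=M-2$. Consider the data

$$\boldsymbol y_M=(1,\mathbf 0),\qquad \boldsymbol y_m=(1+\tau_m,\mathbf x_m)\quad(m\le K),$$

with $(\tau,\mathbf x)$ in a small ball about the origin of $\mathbb R^K\times(\mathbb R^3)^K$. The advariants are near $(1+i)\mathbf I$, so they are invertible. Since $\mathbf H_M=\mathbf I$, the orbits are closed, and two such tuples are equivalent exactly when they differ by a proper rotation. A faithful set of size $d$ therefore gives a continuous map $F$ from the ball to $\mathbb R^d$ whose level sets are the rotation orbits.

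Let $\mathcal S=S^{k-1}\times S^{2k-1}\times S^{4K-1}$. Write its three unit vectors as $p\in\mathbb R^k$, $(q,q')\in\mathbb R^k\times\mathbb R^k$ and $(\tau,v)$, where $v$ is a $3\times K$ matrix. Define the $3\times K$ matrix

$$w=\begin{pmatrix}p_1&\cdots&p_k&0\\ q_1&\cdots&q_k&p\cdot q'\\ q'_1&\cdots&q'_k&p\cdot q\end{pmatrix}.$$

Its rank is at least two. Otherwise $q$ and $q'$ would be both parallel and orthogonal to $p$, and would vanish. Denoting columns by $w_m$ and $v_m$, put

$$\Psi=\Big(F(\epsilon^2\tau,\epsilon w+\epsilon^2v)-F(-\epsilon^2\tau,\epsilon w-\epsilon^2v),\ \sum_mw_m\times v_m\Big).$$

For small $\epsilon>0$, the map $\Psi:\mathcal S\to\mathbb R^{d}\times\mathbb R^3$ has no zero. To prove this, suppose $\Psi=0$. The first entry gives $\tau=0$, hence $\|v\|=1$, and $w+\epsilon v=O(w-\epsilon v)$ for a rotation $O$. Let $O$ have angle $\theta$ and unit axis $\mathbf e$. The second entry says that $wv^T$ is symmetric, so

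$$S=(w+\epsilon v)(w-\epsilon v)^T=ww^T-\epsilon^2vv^T$$

is symmetric. Expanding the norm gives

$$0=\|w+\epsilon v-O(w-\epsilon v)\|^2=4\epsilon^2+2(1-\cos\theta)(\operatorname{tr}S-\mathbf e^TS\mathbf e).$$

Since $w$ has rank at least two, compactness makes the last factor positive for all $\mathbf e$ and all points of $\mathcal S$ once $\epsilon$ is small. This is a contradiction.

Let $\Gamma=(\mathbb Z/2)^3$ be generated by the half-turns about the coordinate axes and the reversal of $(\tau,v)$. We write its real characters additively. The three axes carry $a$, $b$ and $c=a+b$, and $u$ detects the reversal. Let $p,q,q'$ transform by $a,b,c$. Then $p\cdot q'$ transforms by $b$ and $p\cdot q$ by $c$, so every column of $w$ rotates correctly.

The three factors of $\mathcal S$ are the unit spheres in

$$a^{\oplus k},\qquad (b\oplus c)^{\oplus k},\qquad \big[u\oplus(u+a)\oplus(u+b)\oplus(u+c)\big]^{\oplus K}, \tag{B1}$$

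and $\Psi$ is equivariant with target

$$u^{\oplus d}\oplus(u+a)\oplus(u+b)\oplus(u+c). \tag{B2}$$

The action on $\mathcal S$ is free. Thus $\Psi$ is a section without zeros of the bundle (B2) over $\mathcal S/\Gamma$, and the Euler class of that bundle vanishes [16].

## Appendix C: Bounds at finite size

*Proof of Eq. (6).* The upper bound is in Appendix A. For the lower bound, use $H^*(B\Gamma;\mathbb F_2)=\mathbb F_2[a,b,u]$ and set

$$g=(u+a)(u+b)(u+c)=u^3+(a^2+bc)u+abc .$$

The mod 2 Euler classes of (B1) are $a^k$, $(bc)^k$ and $(ug)^K$. Each is monic in a new variable, so three Gysin sequences give

$$H^*(\mathcal S/\Gamma;\mathbb F_2)=B[u]/\big((ug)^K\big),\qquad B=\mathbb F_2[a,b]/\big(a^k,(bc)^k\big).$$

The Euler class $u^dg$ of (B2) vanishes in this ring. Cancelling the monic factor $g$ shows that $u^Kg^k$ divides $u^d$ in $B[u]$.

Since $Q\ge k$ is a power of two, $g^Q=u^{3Q}$ in $B[u]$. Hence $u^{K+3Q}$ divides $u^dg^{Q-k}$. The constant term of $g^{Q-k}$ is $(abc)^{Q-k}$. It is nonzero in $B$, because $Q-k<k$ and $\mathbb F_2[a,b]$ is free over $\mathbb F_2[a,bc]$. Therefore $d\ge K+3Q$.

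*Proof of Eq. (7).* Rotations act freely on the part of the ball where the $\mathbf x_m$ span at least a plane. The quotient $Y$ is a smooth manifold of dimension $4K-3=N_{\mathcal I}$. Let $V$ be its associated $\mathbb R^3$ bundle, which is also the adjoint bundle. Then $TY\oplus V\cong(\mathbb R\oplus V)^{\oplus K}$, so the first rational Pontryagin class of $Y$ is $k$ times that of $V$.

Take a fixed small $\mathbf x_K$ along an axis, and the other $\mathbf x_m$ perpendicular to it with fixed small total norm. This defines a map $\mathbb{CP}^{k-1}\to Y$. Under it, $V$ pulls back to a trivial line plus the Hopf bundle, whose first Pontryagin class is nonzero for $k\ge3$.

If $d\le N_{\mathcal I}$, pad $F$ with zeros to $N_{\mathcal I}$ components. By invariance of domain, $Y$ is then homeomorphic to an open subset of $\mathbb R^{N_{\mathcal I}}$. This contradicts Novikov's theorem that homeomorphisms preserve rational Pontryagin classes [17].

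## Appendix D: The asymptotic bound

Equation (6) is within a constant of $7M$ when $M-2$ is just above a power of two. To cover every $M$, we evaluate the Euler class of (B2) in a finer cohomology theory.

*Standard input.* Let $E$ be even periodic Morava $E$-theory of height three at the prime two, with residue field $\mathbb F_2$. Put $R=E^0(B\Gamma)$, and let $e_\chi\in R$ be the Euler class of the complexified character $\chi$. We use two published facts.

1. The ring $R$ is Noetherian and $E^1(B\Gamma)=0$. The 2-series $[2](T)=2T+\cdots$ of the formal group is a unit times a monic polynomial $W(T)$ of degree eight, and each $e_\chi$ is a root. The formal group law makes $e_{\chi+\chi'}$ a unit multiple of $e_\chi-e_{\chi'}$ [18].
2. Let $D$ be the quotient of $R$ obtained by imposing $W(T)=\prod_\chi(T-e_\chi)$. This is Drinfeld's ring of level structures. It is a complete regular local ring of dimension three, with maximal ideal generated by $x=e_a$, $y=e_b$ and $z=e_u$ [19].

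Put $\varphi=\prod_{\chi\ne0}e_\chi$. When $\varphi$ is inverted, the eight roots have invertible differences, and the factorization of $W$ holds automatically. So a fixed power of $\varphi$ annihilates the kernel of $R\to D$. Comparing linear terms in the factorization shows that $2$ is a unit multiple of $\varphi$ in $D$.

Let $\mathbb Z_2$ denote the 2-adic integers. The ring $D$ is a quotient of $\mathbb Z_2[[x,y,z]]$, and every unit of $D$ lifts to a series with constant term $1$. Write $e_c=\omega\cdot(x-y)$ for such a series $\omega$, and define

$$f_1=x,\qquad f_2=y(y-x),\qquad f_3=z(z-x)(z-y)\big(z+\omega\cdot(y-x)\big).$$

In $D$ these are unit multiples of $e_a$, $e_be_c$ and $e_ue_{u+a}e_{u+b}e_{u+c}$. With $f=f_1f_2f_3$, we have $2=\psi$ in $D$, where $\psi$ is $f$ times a series with constant term $1$. Hence

$$D=\mathbb Z_2[[x,y,z]]/(2-\psi),$$

because the right side is a regular local domain of dimension three that surjects onto $D$. The $f_i$ form a system of parameters in $D$, so their powers form a regular sequence.

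*The relation forced by $\Psi$.* Let $r=\lfloor k/2\rfloor$. Keep only $2r$ copies in each of the three sums (B1), and regard them as $r$ complex copies. The resulting Euler classes $\varepsilon_i\in R$ map to unit multiples of $f_i^r$ in $D$.

Let $\mathcal H_i$ be the Borel equivariant cohomology $E^0\oplus E^1$ of the product of the first $i$ spheres, with $\mathcal H_0=R$. The Gysin sequence is

$$0\to\mathcal H_{i-1}/\varepsilon_i\mathcal H_{i-1}\to\mathcal H_i\to\ker(\varepsilon_i|\mathcal H_{i-1})\to0 .$$

Call a module *small* if it is annihilated by a power of $\varphi$ independent of $r$. We claim that $R/(\varepsilon_1,\dots,\varepsilon_i)\to\mathcal H_i$ has small kernel and cokernel for $i\le3$. If this holds for $i-1$, then $\mathcal H_{i-1}$ agrees with $D/(\varepsilon_1,\dots,\varepsilon_{i-1})$ up to small modules. Multiplication by $\varepsilon_i$ is injective on the latter. The last term of the sequence is therefore small, and the claim follows for $i$.

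Embed (B2) in the sum of $\lceil d/2\rceil$ complex copies of $u$ and one complex copy of each of its other three characters. The Euler class of this sum vanishes in $\mathcal H_3$, because $\Psi$ has no zero. It divides $\varphi e_u^{\lceil d/2\rceil}$. The claim therefore gives a constant $C$, independent of $r$ and $d$, with

$$\psi^Cz^{\lceil d/2\rceil}\in\mathfrak a:=(2-\psi,\ f_1^r,\ f_2^r,\ f_3^r)\subset\mathbb Z_2[[x,y,z]]. \tag{D1}$$

We will show that $\psi^Cz^{7\kappa}\notin\mathfrak a$ for some $\kappa$ close to $r$.

*A functional vanishing on $\mathfrak a$.* Expand all expressions as Laurent series in $x/y$, $y/z$ and $z$, and let CT denote the constant term. Both $f$ and $\psi$ equal $\mu=xy^2z^4$ times a power series in these three variables with constant term $1$. For $h\in\mathbb Z_2[[x,y,z]]$, set

$$\operatorname{Res}h=\mathrm{CT}\,\frac{xyz\,h}{f^r}\in\mathbb Z_2 .$$

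This vanishes on multiples of each $f_i^r$. Indeed, $1/(f_2f_3)$ contains no negative power of $x$, $1/(f_1f_3)$ none of $y$, and $1/(f_1f_2)$ none of $z$. Now define

$$\Lambda(h)=\sum_{j\ge0}2^{-j-1}\operatorname{Res}(h\psi^j)\ \in\ \mathbb Q_2/\mathbb Z_2 .$$

Terms with $j\ge r$ vanish. The sum for $(2-\psi)h$ telescopes to $\operatorname{Res}h$, which is zero in $\mathbb Q_2/\mathbb Z_2$. Thus $\Lambda$ vanishes on $\mathfrak a$.

*A constant term.* Let $\Phi=z^7/f$ and $\rho_\kappa=\mathrm{CT}\,\Phi^\kappa$. Every monomial of $\Phi$ has nonnegative total degree in $x,y,z$, so we may set $\omega=1$ in computing $\rho_\kappa$. With $\Pi(T)=T(T-x)$, we then have $f_2=\Pi(y)$ and $f_3=\Pi(z)[\Pi(z)-\Pi(y)]$. Hence

$$\rho_\kappa=\mathrm{CT}\ \frac{z^{7\kappa}}{x^\kappa}\sum_{i\ge0}\binom{\kappa+i-1}{i}\,\Pi(y)^{i-\kappa}\,\Pi(z)^{-2\kappa-i}.$$

Terms with $i<\kappa$ contain only negative powers of $y$, and terms with $i>\kappa$ only positive powers. The term $i=\kappa$ gives

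$$\rho_\kappa=\binom{2\kappa-1}{\kappa}\binom{4\kappa-1}{\kappa}=\frac38\binom{2\kappa}{\kappa}\binom{4\kappa}{\kappa}.$$

Let $s(\kappa)$ count the ones in the binary expansion of $\kappa$. By Legendre's formula, the exponent of $2$ in $\rho_\kappa$ is

$$s(\kappa)+s(3\kappa)-3<3s(\kappa). \tag{D2}$$

*Conclusion.* Let $\lambda$ be the least integer with $2^{5\lambda}>r$, and put $J=3\lambda+C$. Let $\kappa$ be the largest multiple of $2^{4\lambda}$ not exceeding $r-4J-1$. For large $r$,

$$\kappa=r-O(r^{4/5})>0,\qquad s(\kappa)\le\lambda,\qquad 2^\lambda>7J .$$

Since $xyz$ divides $f$, the expression

$$h=\psi^Cz^{7\kappa}\,\frac{f^{\,r-\kappa}}{xyz\,\mu^J}$$

is a multiple of $\psi^Cz^{7\kappa}$ in $\mathbb Z_2[[x,y,z]]$. By construction, $\operatorname{Res}(h\psi^j)$ is the coefficient of $\mu^J$ in $\Phi^\kappa\psi^{j+C}$. Comparing total degrees, it vanishes for $j>3\lambda$. So $\Lambda(h)$ depends on $\Phi^\kappa$ only modulo $2^{3\lambda+1}$.

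Modulo $2$, every exponent of $x,y,z$ in $\Phi^{2^\lambda}$ is a multiple of $2^\lambda$. Each squaring improves a congruence by a factor of two, so the same holds for $\Phi^\kappa$ modulo $2^{3\lambda+1}$.

A monomial of $\psi^{j+C}$ that contributes to the coefficient of $\mu^J$ has nonnegative exponents and total degree at most $7J$. Its partner in $\Phi^\kappa$ therefore has exponents of absolute value at most $7J<2^\lambda$. Modulo $2^{3\lambda+1}$, the only such partner is the constant term.

Let $c_j\in\mathbb Z_2$ be the coefficient of $\mu^J$ in $\psi^{j+C}$, so that $c_{3\lambda}=1$. Then

$$\Lambda(h)=\rho_\kappa\sum_{j=0}^{3\lambda}2^{-j-1}c_j=\frac{\rho_\kappa}{2^{3\lambda+1}}\times(\text{a unit of }\mathbb Z_2).$$

By Eq. (D2), this is nonzero in $\mathbb Q_2/\mathbb Z_2$. Hence $\psi^Cz^{7\kappa}\notin\mathfrak a$, and Eq. (D1) forces $\lceil d/2\rceil>7\kappa$. Therefore

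$$d>14\kappa=7M-O(M^{4/5}).$$

Together with the upper bound $7M-6$, this proves Eq. (5).

## References

[1] A. R. Thompson, J. M. Moran and G. W. Swenson, *Interferometry and Synthesis in Radio Astronomy*, 3rd ed. (Springer, 2017).

[2] Event Horizon Telescope Collaboration, Astrophys. J. Lett. **910**, L12 (2021).

[3] H. Müller, arXiv:2407.20190.

[4] S. Lai, N. Thyagarajan, O. I. Wong and F. Diakogiannis, arXiv:2611.20418.

[5] A. E. Broderick and D. W. Pesce, Astrophys. J. **904**, 126 (2020).

[6] J. Samuel, R. Nityananda and N. Thyagarajan, Phys. Rev. Lett. **128**, 091101 (2022).

[7] N. Thyagarajan, R. Nityananda and J. Samuel, Phys. Rev. D **105**, 043019 (2022).

[8] V. Kumar, R. Nityananda and J. Samuel, arXiv:2407.00583.

[9] P. Lancaster and L. Rodman, SIAM Rev. **47**, 407 (2005).

[10] R. W. Richardson and P. J. Slodowy, J. London Math. Soc. (2) **42**, 409 (1990); see also C. Böhm and R. A. Lafuente, arXiv:1701.00643.

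[11] H. Derksen, arXiv:2409.06829.

[12] N. Dym and S. J. Gortler, arXiv:2205.02956.

[13] T. Heinosaari, L. Mazzarella and M. M. Wolf, Commun. Math. Phys. **318**, 355 (2013).

[14] D. M. Davis, Ann. Math. **120**, 517 (1984); L. Astey, "A cobordism obstruction to embedding manifolds," Illinois J. Math. **31**, No. 2 (1987).

[15] C. Procesi, Adv. Math. **19**, 306 (1976).

[16] J. W. Milnor and J. D. Stasheff, *Characteristic Classes* (Princeton University Press, 1974).

[17] S. P. Novikov, Dokl. Akad. Nauk SSSR **163**, 298 (1965).

[18] M. J. Hopkins, N. J. Kuhn and D. C. Ravenel, J. Amer. Math. Soc. **13**, 553 (2000), Sec. 5.

[19] V. G. Drinfeld, Math. USSR Sb. **23**, 561 (1974), Prop. 4.3; N. P. Strickland, J. Pure Appl. Algebra **121**, 161 (1997).
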